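# Stable planetary systems in five or more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravity in $\mathbb R^d$ has potential $1/r^{d-2}$. For $d\ge4$ almost every two-body orbit collides or escapes, and since Ehrenfest it has been customary to conclude that these spaces carry no stable planetary systems. We show that the conclusion fails for three bodies. For every $\alpha>2$ and $d\ge4$ there is an open set of masses for which the three-body problem in $\mathbb R^d$ with attractive $1/r^\alpha$ potential has an elliptic relative periodic solution. Near it, the bounded collision-free solutions have positive Lebesgue measure. The solution consists of a sun and two counter-rotating planets, which are stabilized by their close encounters. As a corollary, four is the only dimension $d\ge 3$ in which the bounded motions of three gravitating bodies have measure zero for all masses.

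## 1. Introduction and Results.

Let three point masses $m_0,m_1,m_2$ move in $\mathbb R^d$ under the potential $-U$, where
$$U=\frac1\alpha\sum_{i<j}\frac{m_im_j}{r_{ij}^\alpha}.\tag{1.1}$$
The force is called *strong* when $\alpha\ge2$. Newtonian gravity in $\mathbb R^d$, the force which obeys Gauss's law, is the case $\alpha=d-2$. Call a solution *bounded* if it exists for all time and its mutual distances stay in a compact subset of $(0,\infty)$. For two bodies and $\alpha>2$ the only bounded solutions are the circular ones, and they are exponentially unstable. We ask whether a third body can remove the instability.

Take $d\ge4$. The two relative positions and two relative velocities span a fixed subspace, which in general is four-dimensional. Their Gram matrix evolves by equations which do not depend on $d$. This is the *reduced problem* [AlbCh], and its phase space has dimension ten. Fixing the energy and generic values of the two invariants of the angular momentum leaves seven dimensions. A closed orbit of the reduced problem therefore has six nontrivial Floquet multipliers. We call it *elliptic* if these are distinct and lie on the unit circle.

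In $\mathbb R^4$ the angular momentum splits into two three-vectors $L$ and $R$. We start from the case in which one of them vanishes.

**Proposition 1.** *On the open subset of $\{R=0\}$ given by (3.4) below, the three-body problem in $\mathbb R^4$ reduces modulo rotations to the Hamiltonian system (3.5). This system has three degrees of freedom and depends on the parameter $c=|L|/4$. Setting $c=0$ in (3.5) gives the planar zero angular momentum problem.*

**Proof.** Section 3.

Our main results are:

**Theorem 1.** *Let $\alpha>2$ and $\delta>0$. For a nonempty open set of masses the reduced problem has an elliptic, collision-free closed orbit. These masses satisfy $m_1,m_2<\delta m_0$ and $|m_1/m_2-1|<\delta$. Along the orbit, $r_{01}$ and $r_{02}$ stay within $\delta$ of $1$.*

**Proof.** Sections 4 and 5.

**Theorem 2.** *The open set of masses and the orbits of Theorem 1 can be chosen with the following property. For every $d\ge4$ and every neighborhood of the orbit in the reduced phase space, the initial conditions in $\mathbb R^d$ whose solutions stay in that neighborhood for all time have positive Lebesgue measure.*

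**Proof.** Section 6.

The exponent $\alpha=2$ cannot be included in Theorem 2. See the corollary below.

## 2. Motivation and Consequences.

### 2.1. Strong forces and instability.

Montgomery [Mont] studied the planar problem with $\alpha=2$, equal masses and zero angular momentum. He found that its solutions of constant moment of inertia are the geodesics of a metric on a pair of pants, with curvature negative away from two points. He concluded that no periodic orbit is stable and that collision orbits are dense. He offered the second fact as a model for the question, stressed by Herman [Herm], of whether unbounded orbits are dense in the $1/r$ problem. For unequal masses see [Stav].

One expects the instability to get worse when $\alpha>2$, because the size of the system, which is neutral at $\alpha=2$, now tends to run away exponentially. In physics this expectation goes back to Ehrenfest [Ehr], and it is a standard argument for why space has three dimensions [Teg]. The argument rests on the two-body problem.

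Special bounded solutions of strong force problems are plentiful. Periodic and quasi-periodic ones can be found by minimizing the action ([Poin], [MontN], [LXZ]). Invariant tori for $\alpha>2$ are constructed in the recent preprint [Tori]. Deng and Ibrahim [DengIb] study the alternative between global existence and singularity. We know of no earlier example, for any $\alpha>2$ and any number of bodies, of an elliptic orbit or of a positive measure set of bounded solutions. The stable relative equilibria in $\mathbb R^4$ of [AlbDul] and [DulSch] are for the potential $1/r$.

**Corollary.** *Let $d\ge3$ and $\alpha=d-2$. The bounded solutions of the three-body problem in $\mathbb R^d$ have positive measure for some choice of masses if and only if $d\ne4$.*

**Proof.** For $d=3$ this is Arnold's theorem on the planetary problem ([Arn], [Rob], [Fej]). For $d=4$ the Lagrange–Jacobi identity says that the second derivative of the moment of inertia is four times the energy. So bounded solutions lie in the zero energy level, a null set. For $d\ge5$ apply Theorem 2. QED

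### 2.2. The mechanism.

Two light planets circle a sun in opposite directions, in nearly the same plane and at radius nearly $1$. Their masses differ by a small relative amount $a$. Write their radii as $1+X\pm x$. Between conjunctions, perturbations of both $X$ and $x$ grow at the rate
$$\lambda=\sqrt{\alpha-2}.$$

At a conjunction the planets pass each other with a sideways offset of order $c$, and $\dot x$ receives a kick which depends on $x$. On nearby orbits the kick acts as a thin lens. Because of the offset the kick has a maximum as a function of $x$, so the lens can have either sign.

A lens can stabilize $x$, but to leading order it does nothing to $X$. However, $X$ and $x$ are coupled at order $a$, so that $X$ feeds back on itself at order $a^2$. Our orbit has three close encounters per period. Two are lenses of strength about $1/a$, and they amplify the feedback to order one. The third occurs near the maximum of the kick, where its strength can be adjusted while hardly moving the orbit. We adjust it to cancel the growth caused by the other two.

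Several of these ingredients have a history. Orbits built from Kepler arcs and near collisions are Poincaré's solutions of the second species; see [BolMac], and [HitHen] for their stability in the restricted $1/r$ problem. Conjunctions are modelled by kicks in [DQT]. Elliptic orbits are obtained by tuned focusing in [Don], and from homoclinic tangencies of four-dimensional maps in [GST]. A general reduction of the problem in $\mathbb R^4$ is given in [DulSch].

**Loose ends.** Our set of masses is small, and so is the measure we obtain. We do not prove Lyapunov stability, and we do not decide whether unbounded orbits are dense. The fourth dimension is used in an essential way: near $R=0$, conservation of $|R|$ controls one pair of multipliers.

**Open questions.** **1.** Do bounded solutions with $\alpha>2$ ever have positive measure in the plane, or in $\mathbb R^3$?

**2.** Does Theorem 2 hold for equal masses? Does it extend to every number $N\ge3$ of bodies?

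## 3. Set-Up and Proof of Proposition 1.

Multiplying all masses by a constant only rescales time. So take
$$m_0=1,\qquad m_1=\varepsilon(1+a),\qquad m_2=\varepsilon(1-a).\tag{3.1}$$
Let $z_1,z_2$ be the positions of bodies 1 and 2 relative to the center of mass of bodies 0 and 1. In the center of mass frame, the Lagrangian divided by $\varepsilon$ is $\frac12\sum\mu_i|\dot z_i|^2+V$, where
$$\mu_1=(1+a)(1+m_1),\qquad \mu_2=\frac{(1-a)(1+m_1)}{1+m_1+m_2},$$
$$\alpha V=\frac{1+a}{(1+m_1)^\alpha|z_1|^\alpha}+\frac{1-a}{|z_2+m_1z_1|^\alpha}+\frac{\varepsilon(1-a^2)}{|z_1-z_2|^\alpha}.\tag{3.2}$$
These formulas make sense at $\varepsilon=0$.

Identify $\mathbb R^4$ with the quaternions. Write $z_i=r_iu_i$ with $|u_i|=1$, and set $p_i=\mu_i\dot r_i$ and $v=u_1^{-1}u_2$. Then $V$ is a function of $r_1$, $r_2$ and $\operatorname{Re}v$. Let $f$ be its derivative with respect to $\operatorname{Re}v$. The conserved angular momenta are
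$$R=R_1+R_2,\qquad L=\sum u_iR_iu_i^{-1},\qquad\text{where } R_i=\mu_i\operatorname{Im}(\bar z_i\dot z_i).$$
A rotation $z\mapsto g_1zg_2$ conjugates $L$ by $g_1$, and conjugates $R_i$ and $v$ by $g_2^{-1}$. The definition of $R_i$ and Newton's equations give
$$\dot u_i=\frac{u_iR_i}{\mu_ir_i^2},\qquad \dot R_1=f\operatorname{Im}v.\tag{3.3}$$

**Proof of Proposition 1.** Suppose that $R=0$. We work on the open subset where
$$R_1=-R_2=Gn,\qquad v=\cos\phi\,(\cos2\tau-n\sin2\tau)+e\sin\phi,\tag{3.4}$$
with $G>0$, $0<\phi<\pi/2$, and $n,e$ orthogonal unit imaginary quaternions. A rotation brings $(u_1,n,e)$ to $(1,\mathbf i,\mathbf j)$. So $r_i,p_i,G,\phi$ and $\tau \bmod \pi$ are coordinates modulo rotations. After this rotation the positions and velocities span the same space as $1,n,v,vn$, which is all of $\mathbb R^4$. Also
$$|L|=G|nv-vn|=2G\sin\phi,$$
so that $\sin\phi=2c/G$.

Put $\omega_i=G/(\mu_ir_i^2)$. By (3.3),
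$$\dot G=-f\cos\phi\sin2\tau,\qquad \dot n=\frac{f\sin\phi}{G}\,e,\qquad \dot v=-\omega_1nv-\omega_2vn.$$
The components of the last equation along $1$ and $n$ yield
$$2\dot\tau=\omega_1+\omega_2-\frac{f\sin^2\phi\cos2\tau}{G\cos\phi}.$$
The equations for $G$ and $\tau$, together with the radial equations, are Hamilton's equations for
$$H=\sum_{i=1}^2\Big(\frac{p_i^2}{2\mu_i}+\frac{G^2}{2\mu_ir_i^2}\Big)-V\Big(r_1,r_2,\sqrt{1-4c^2/G^2}\,\cos2\tau\Big),\tag{3.5}$$
with canonical pairs $(r_i,p_i)$ and $(2\tau,G)$. At $c=0$ this is the planar zero angular momentum Hamiltonian, in which $2\tau$ is the angle between $z_1$ and $z_2$. QED

The component of the equation for $\dot v$ along $ne$ gives $\langle\dot e,ne\rangle=\omega_2-\omega_1$. Thus the frame $(n,e,ne)$ turns with angular velocity
$$\Omega=\big(\omega_2-\omega_1,\ 0,\ 2cf/G^2\big),\tag{3.6}$$
the components being taken in that frame.

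**Expansion about the circular orbits.** Set
$$r_{1,2}=1+X\pm x,\qquad p_{1,2}=Y\pm y,\qquad w=(X,Y,x,y).$$
The symplectic form becomes $2(dY\wedge dX+dy\wedge dx+dG\wedge d\tau)$. Fix the energy $H=E:=1-2/\alpha$ and solve for $G$ near $1$. With $\tau$ as time, $w$ then evolves under the $\pi$-periodic Hamiltonian $K(w,\tau)=-G$. Conjunctions occur at $\tau\in\pi\mathbb Z$.

Write $H_0,K_0$ for $H,K$ at $\varepsilon=0$. They do not depend on $\tau$ or $c$. We have $K_0=-(1-2N/A)^{1/2}$, where
$$N=H_0|_{G=1}-E,\qquad A=\sum\frac1{\mu_ir_i^2}=2-4X+O_2,$$
and $O_k$ denotes terms of degree at least $k$ in $(w,a)$. A planet with $\mu=1+a$, radius $1+h$ and radial momentum $p$ contributes to $N$ the amount
$$-\big(\tfrac12+\tfrac1\alpha\big)a+\tfrac12(p^2+a^2-\lambda^2h^2)+2ah-\tfrac12a(p^2+a^2)-a^2h-\tfrac{\alpha+4}2ah^2+\tfrac{\lambda^2(\alpha+5)}6h^3+O_4 .$$
Add the contributions of $(\pm a,X\pm x,Y\pm y)$. The linear terms cancel, so $K_0=-1+\frac12N(1+2X)+O_4$. This gives
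$$\begin{aligned}K_0={}&-1+\tfrac12\big(Y^2+y^2-\lambda^2X^2-\lambda^2x^2+a^2\big)+2ax\\&+X\Big(y^2-\alpha ax+\tfrac{\lambda^2(\alpha+3)}2x^2\Big)-aYy+X\Big(Y^2+\tfrac{\lambda^2(\alpha-1)}6X^2\Big)+O_4.\end{aligned}\tag{3.7}$$
To first order, $X''=\lambda^2X$ and $x''=\lambda^2x-2a$.

## 4. Multipliers. Proof of Theorem 1.

We state four lemmas and deduce the theorem from them. Scale the parameters by
$$\varepsilon=\gamma\beta a^{2\alpha+1},\qquad c=\sigma a^2,\qquad b=\beta\sigma^{-\alpha},\tag{4.1}$$
so that $\varepsilon=\gamma\,b\,a\,c^\alpha$. The normalizing constant is
$$\gamma=\frac{2^{\alpha+1}\alpha}{(\alpha-1)I_\alpha},\qquad I_\alpha=\int_{-\infty}^\infty(1+t^2)^{-\alpha/2}dt.$$
The number $\beta>0$ will be chosen in Lemma 3. The masses are determined by $\beta$ and $a$, while $\sigma$ varies from one solution to another.

All limits are taken as $a\downarrow0$. **Error terms are uniform on complex neighborhoods which do not depend on $a$.** By Cauchy's estimates, we may therefore differentiate them in the variables in which they are stated.

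Let $\Phi^\tau$ be the flow of $K_0$, and let $\Psi$ be the flow of $K$ from $\tau=-\pi/2$ to $\tau=\pi/2$. The effect of one conjunction is the symplectic map
$$S=\Phi^{-\pi/2}\circ\Psi\circ\Phi^{-\pi/2}.$$
The dynamics is obtained, with no approximation, by alternating $S$ and $\Phi^\pi$. We call a conjunction a *hit* if $x$ is of order $c$, and a *miss* if $x$ is of order $a$. Define
$$F(\xi)=-\xi(1+\xi^2)^{-(\alpha+1)/2}.$$
On $\xi<0$ this function is positive and tends to $0$ at both ends. Its only critical point there is a nondegenerate maximum at $\xi_*=-1/\sqrt\alpha$.

**Lemma 1.** *Let $\sigma$ range over a small complex neighborhood of a positive number.*

*(a) Hits. Put $x=c\xi$. For $(X,Y,y)$ near $0$ and $\xi$ near any given compact real interval, $S$ is holomorphic, with increments*
$$\begin{aligned}\Delta X&=-ac\,(bW_Y+o(1)),&\Delta Y&=ac\,(bW_X+o(1)),\\ \Delta\xi&=-a\,(bW_y+o(1)),&\Delta y&=a\,(bW_\xi+o(1)).\end{aligned}\tag{4.2}$$
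*Here $W(X,Y,\xi,y)$ is a holomorphic function which, at $X=Y=y=0$, satisfies*
$$W_\xi=F,\qquad W_{\xi Y}=0,\qquad W_{\xi X}=(1-\alpha)F-\xi F'.\tag{4.3}$$

*(b) Misses. In the coordinates $w/a$, near any real point with $x/a>0$, the map $S$ is the identity plus $O(a^\alpha)$.*

**Proof.** Section 5.1.

Our orbits will have period $5\pi$, with hits at
$$\tau_1=-2\pi,\qquad\tau_2=0,\qquad\tau_3=2\pi,$$
and misses at $\pm\pi$. Put $\tau_4=3\pi$ and $T_j=\tau_{j+1}-\tau_j$, so that $T_1=T_2=2\pi$ and $T_3=\pi$. Let $\eta$ be the continuous $5\pi$-periodic function which vanishes at the hits and solves $\eta''=\lambda^2\eta-2$ between them:
$$\eta(\tau)=\frac2{\lambda^2}\Big(1-\frac{\cosh\lambda(\tau-\tau_j-T_j/2)}{\cosh(\lambda T_j/2)}\Big),\qquad\tau_j\le\tau\le\tau_{j+1}.$$
It is positive between hits. At $\tau_j$ its derivative jumps by $k_j$, where
$$k_1=k_3=\tfrac2\lambda\big(\tanh\lambda\pi+\tanh\tfrac{\lambda\pi}2\big)\ <\ k_2=\tfrac4\lambda\tanh\lambda\pi .$$
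By (4.2), hits at $x=c\xi_j$ supply these jumps in the limit if
$$bF(\xi_j)=k_j,\qquad j=1,2,3.\tag{4.4}$$
Take $\xi_2=\xi_*$. This determines $b=b_*$ and $\sigma=\sigma_*=(\beta/b_*)^{1/\alpha}$. Since $k_1<k_2$, the equation $b_*F=k_1$ has two simple roots, one on each side of $\xi_*$. **We take $\xi_1$ to be one of these roots and $\xi_3$ to be the other.** Thus
$$F'(\xi_1)F'(\xi_3)<0.\tag{4.5}$$
As $\xi_2$ varies near $\xi_*$, this solution $(\sigma,\xi_1,\xi_3)$ of (4.4) continues analytically.

**Lemma 2.** *There is a complex disc $\mathcal D$ centered at $\xi_*$ such that, for small $a$, the Hamiltonian $K$ has a family of $5\pi$-periodic solutions parameterized by $\xi_2\in\mathcal D$. The family, including its value of $\sigma$, is holomorphic in $\xi_2$ and real for real $\xi_2$. The hits occur at the times $\tau_j$, with incoming values $x=c\xi_j$. As $a\to0$, the triple $(\sigma,\xi_1,\xi_3)$ tends to the above solution of (4.4), and $w/a$ tends to $(0,0,\eta,\eta')$ away from the hits.*

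**Proof.** Section 5.2.

Let $M$ be the $4\times4$ monodromy matrix of such a solution. It is symplectic, so
$$\zeta^{-2}\det(M-\zeta)=\chi(s),\qquad s=\zeta+\zeta^{-1},$$
where $\chi$ is a monic quadratic polynomial. We want both roots of $\chi$ to lie in $(-2,2)$. Put $s_0=2\cosh5\pi\lambda$. This is the root which $X$ would contribute if it were not coupled to $x$.

**Lemma 3.** *There is a $\beta>0$ with the following property. Given any disc centered at $0\in\mathbb C$, for small $a$ there is an injective holomorphic map $\ell\mapsto\xi_2$ from this disc into $\mathcal D$, real for real $\ell$, along which*
$$\chi(s)=s^2+\ell(s-s_0)+o(1).\tag{4.6}$$

**Proof.** Section 5.3.

Over one period the frame $(n,e,ne)$ undergoes a rotation. Let $\theta_3\in[0,\pi]$ be its angle.

**Lemma 4.** *For small $a$, the angle $\theta_3$ is positive, is $O(a)$, and is a nonconstant analytic function of $\xi_2\in\mathcal D\cap\mathbb R$.*

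**Proof.** Section 5.4.

**Proof of Theorem 1.** The limit polynomial in (4.6) has discriminant $\ell^2+4\ell s_0$, with a simple zero at $\ell=0$. Its value at $s=-2$ is $4-\ell(s_0+2)$, with a simple zero at $\ell=4/(s_0+2)$. Between these two values of $\ell$, one root rises from $0$ to $2s_0/(s_0+2)<2$, and the other falls from $0$ to $-2$.

Fix a small $a$. By Hurwitz's theorem the discriminant of $\chi$ and the value $\chi(-2)$ have nearby real simple zeros, $\ell_-$ and $\ell_+$ respectively. For $\ell_-<\ell<\ell_+$ the roots of $\chi$ are $2\cos\theta_1$ and $2\cos\theta_2$, where
$$0<\theta_3<\theta_1<\theta_2<\pi.\tag{4.7}$$

It remains to move off $R=0$. Consider the states in $\mathbb R^4$ for which $z_1,z_2,\dot z_1,\dot z_2$ form a basis with the same orientation as on our solution. The group $SO(4)$ acts freely on them, and the quotient is the space of positive definite Gram matrices. In the quotient take an analytic hypersurface transverse to our closed orbit, meeting $\{R=0\}$ in a level set of $\tau$. Lift it analytically to the space of states.

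Since the action is free, the momentum $R$ is a submersion. Where $R=0$, its differential kills both the group directions and the flow direction. Hence $R$ is still a submersion on the lifted section. Its zero set there has coordinates $(H,c,w)$, so the section has coordinates $(H,c,R,w)$.

A solution starting on the lifted section returns to it up to a rotation. The return map therefore has the form
$$(H,c,R,w)\mapsto(H,c,\mathcal OR,w^+),$$
where $\mathcal O\in SO(3)$ and $w^+$ are analytic in all the variables and in the masses. At our periodic point $\mathcal O$ is a rotation through $\theta_3$, because rotations act on $R$ just as they act on $n$ and $e$.

Write $R=\rho\nu$ with $\nu\in S^2$. We get maps
$$(\nu,w)\mapsto(\mathcal O\nu,w^+)\tag{4.8}$$
which depend analytically on $H,c,\rho$ and the masses, also at $\rho=0$. When $\rho=0$, neither $\mathcal O$ nor $w^+$ depends on $\nu$. Taking $\nu$ on the axis of $\mathcal O$ gives a fixed point of (4.8). Its Jacobian is block triangular, with eigenvalues
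$$e^{\pm i\theta_1},\quad e^{\pm i\theta_2},\quad e^{\pm i\theta_3}.$$
By (4.7) these are distinct and different from $1$. So the fixed point continues analytically to all nearby values of $H,c,\rho$ and the masses.

For $\rho>0$, (4.8) is the return map on an energy level of an eight-dimensional symplectic reduced space. It is therefore symplectic, and its simple eigenvalues remain on the unit circle. The continued orbits are elliptic. The bounds involving $\delta$ hold when $a$ is small. This proves Theorem 1, granted the lemmas. QED

## 5. Proofs of the Lemmas.

### 5.1. Proof of Lemma 1.

Let $\delta_0$ be the size of the complex neighborhoods. We take it small, and then take $a$ much smaller. Let $w=(X,Y,c\xi,y)$ and $|\tau|\le\pi/2$. The point $\Phi^\tau(w)$ is $O(\delta_0)$, and its $x$-coordinate is $c\xi+O(\delta_0|\tau|)$. Evaluate $H$ at this point, with $|G-1|\le\delta_0$. From
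$$r_{12}^2=4x^2+2r_1r_2\big(1-\sqrt{1-4c^2/G^2}\,\cos2\tau\big)\tag{5.1}$$
we get
$$r_{12}^2=4\big(c^2(1+\xi^2)+\sin^2\tau\big)+O(\delta_0)\big(|c|^2+\tau^2\big).$$
So $\operatorname{Re}r_{12}^2$ is at least a positive constant times $|c|^2+\tau^2$. It follows that $H-H_0$ is holomorphic and is $O(\mathcal E)$, where
$$\mathcal E(\tau)=\varepsilon(|c|^2+\tau^2)^{-\alpha/2},\qquad\sup\mathcal E=O(a),\qquad\int\mathcal E\,d\tau=O(a|c|).$$
Now $\partial H_0/\partial G=GA$ is close to $2$, and $K_0=-1+O(\delta_0^2)$. By Rouché's theorem the equation $H=E$ has a unique root $G$ in our disc, and
$$K-K_0=\frac{H-H_0}{GA}\Big|_{G=-K_0}+O(\mathcal E^2).\tag{5.2}$$

Write a solution of $K$ as $\Phi^\tau(\tilde w(\tau))$. Then $S$ is the map $\tilde w(-\pi/2)\mapsto\tilde w(\pi/2)$, and $\tilde w$ evolves under the Hamiltonian $\tilde K=(K-K_0)\circ\Phi^\tau$. In the coordinates $(X,Y,\xi,y)$ its equations are
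$$X'=\tilde K_Y,\qquad Y'=-\tilde K_X,\qquad\xi'=\tilde K_y/c,\qquad y'=-\tilde K_\xi/c.$$
On a slightly smaller domain the first and second derivatives of $\tilde K$ are $O(\mathcal E)$. So these four coordinates move by $O(a)$, and the solution stays in the domain. Freezing the arguments of the right-hand sides at their initial values makes an error $O(a^2c)$ in $\Delta X,\Delta Y$, and an error $O(a^2)$ in $\Delta\xi,\Delta y$. Thus (4.2) follows once we show that
$$-\frac1{ac}\int_{-\pi/2}^{\pi/2}\tilde K\,d\tau\longrightarrow bW.\tag{5.3}$$

The left side is holomorphic and bounded. By Vitali's theorem it is enough to find its limit for real arguments. The error in (5.2) contributes $o(1)$, and so do all terms of $H-H_0$ other than the attraction between the planets. For that term substitute $\tau=ct$, and use (4.1), (5.1) and dominated convergence. We obtain (5.3) with
$$W=\frac{r^2}{(\alpha-1)I_\alpha G}\int_{-\infty}^\infty\Big[(\xi+t\,\partial_yK_0)^2+r^2(G^{-2}+t^2)\Big]^{-\alpha/2}dt .$$
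Here $r=1+X$, while $G=-K_0$ and $\partial_yK_0$ are evaluated at $x=a=0$.

This function is even in $Y$. At $Y=y=0$ we have $\partial_yK_0=0$ and $G=1+O(X^2)$. Hence at such points
$$W=\frac{r\,(r^2+\xi^2)^{(1-\alpha)/2}}{\alpha-1}+O(X^2),\qquad W_\xi=r^{1-\alpha}F(\xi/r)+O(X^2).$$
This gives (4.3).

For a miss, repeat the argument with the coordinate $x/a$ in place of $\xi$. Now $\operatorname{Re}r_{12}^2$ is at least a constant times $a^2+\tau^2$. We may take $\mathcal E=\varepsilon(a^2+\tau^2)^{-\alpha/2}$, whose integral is $O(a^{\alpha+2})$. So $X,Y,x$ move by $O(a^{\alpha+2})$, and $y$ moves by $O(a^{\alpha+1})$. QED

### 5.2. Proof of Lemma 2.

Write the state entering the $j$th hit as $w_j=(a\hat X_j,a\hat Y_j,c\xi_j,a\hat y_j)$. We must solve the twelve equations
$$a^{-1}\big(w_{j+1}-\mathcal A_j(S(w_j))\big)=0,\qquad j=1,2,3,\quad w_4=w_1,\tag{5.4}$$
where $\mathcal A_1=\mathcal A_2=\Phi^\pi\circ S\circ\Phi^\pi$ and $\mathcal A_3=\Phi^\pi$. The twelve unknowns are the $\hat X_j,\hat Y_j,\hat y_j$, together with $\sigma,\xi_1,\xi_3$.

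By (3.7) and Lemma 1, the left sides converge uniformly. In the limit, $X/a$ solves $u''=\lambda^2u$ with no kicks. The function $x/a$ solves $u''=\lambda^2u-2$ between hits and vanishes at the hits, because $c/a\to0$. Its slope jumps there by $bF(\xi_j)$. The conjunctions inside $\mathcal A_1$ and $\mathcal A_2$ are misses, because $\eta(\pm\pi)>0$.

Since $e^{5\pi\lambda}\ne1$ and $\sinh\lambda T_j\ne0$, the limit equations are invertible linear combinations of
$$\hat X_j=0,\qquad\hat Y_j=0,\qquad\hat y_j=\eta'(\tau_j-0),\qquad\beta\sigma^{-\alpha}F(\xi_j)=k_j.$$
At our solution their Jacobian with respect to the unknowns is invertible, because $F(\xi_*)$, $F'(\xi_1)$ and $F'(\xi_3)$ are nonzero. The implicit function theorem gives the family, uniformly on a small disc $\mathcal D$. By uniqueness it is real for real $\xi_2$. QED

### 5.3. Proof of Lemma 3.

In this subsection $X,Y,x,y$ also denote variations along the periodic solution.

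**Step 1: thin lenses.** Let $J$ be the Jacobian of $S$ at the $j$th hit, in the coordinates $(X,Y,x,y)$. Differentiate (4.2), using $\partial_x=c^{-1}\partial_\xi$ and (4.3). We find
$$J-\mathrm{Id}=\begin{pmatrix}O(a^3)&O(a^3)&o(a)&O(a^3)\\O(a^3)&O(a^3)&ag_j+o(a)&O(a^3)\\O(a^3)&O(a^3)&O(a)&O(a^3)\\ag_j+o(a)&o(a)&J_{yx}&O(a)\end{pmatrix},$$
where $g_j=b\big((1-\alpha)F(\xi_j)-\xi_jF'(\xi_j)\big)$. Set $P_j=J_{yx}/J_{yy}$. Then
$$aP_j=\frac b\sigma F'(\xi_j)+o(1).\tag{5.5}$$

Let $\Lambda(P)$ be the symplectic shear $y\mapsto y+Px$. Passing from $J$ to $J\Lambda(-P_j)$ kills the entry $J_{yx}$ and changes the other entries by $O(a^2)$. Put $B_j=D\mathcal A_j\cdot J\Lambda(-P_j)$. Then
$$M=B_3\Lambda(P_3)\,B_2\Lambda(P_2)\,B_1\Lambda(P_1).$$
Each $B_j$ is symplectic, and is within $O(a)$ of the time $T_j$ map of two uncoupled copies of $u''=\lambda^2u$.

**Step 2: generating functions.** Write $q=(X,x)$ and $p=(Y,y)$. Since $\sinh\lambda T_j\ne0$, the map $B_j:(q,p)\mapsto(q^+,p^+)$ has a quadratic generating function $\mathcal L_j(q,q^+)$, with $p=-\partial_q\mathcal L_j$ and $p^+=\partial_{q^+}\mathcal L_j$. Identify a pair of boundary values with the solution of $u''=\lambda^2u$ on $[\tau_j,\tau_{j+1}]$ which takes those values. Then
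$$\mathcal L_j=\frac12\int_{\tau_j}^{\tau_{j+1}}\big(X'^2+\lambda^2X^2+x'^2+\lambda^2x^2\big)d\tau+O(a).$$

We need more precisely the part of $\mathcal L_j$ which is bilinear in $X$ and $x$. When a Hamiltonian is perturbed, its generating function changes to first order by minus the integral of the perturbation along the unperturbed solution. By (3.7) and Lemma 2, the terms of the linearized Hamiltonian which couple $(X,Y)$ to $(x,y)$ are
$$a\big[(\lambda^2(\alpha+3)\eta-\alpha)Xx+2\eta'Xy-Yy\big]+o(a).$$
The matrix $J\Lambda(-P_j)$ adds $ag_jX(\tau_j)x(\tau_j)+o(a)$ to the bilinear part. Misses add $O(a^\alpha)$. Perturbations which do not couple the two pairs of variables add nothing at first order. So the bilinear part of $\mathcal L_j$ is $-a\mathcal M_j+o(a)$, where
$$\mathcal M_j(X,x)=\int_{\tau_j}^{\tau_{j+1}}\Big[(\lambda^2(\alpha+3)\eta-\alpha)Xx+2\eta'Xx'-X'x'\Big]d\tau-g_jX(\tau_j)x(\tau_j).\tag{5.6}$$

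**Step 3: Hill's determinant.** An eigenvector of $M$ with eigenvalue $\zeta$ corresponds to a nonzero sequence $q_j=(X_j,x_j)$ which satisfies $q_{j+3}=\zeta q_j$ and
$$\partial_{q^+}\mathcal L_{j-1}(q_{j-1},q_j)+\partial_q\mathcal L_j(q_j,q_{j+1})+(0,P_jx_j)=0,\qquad j=1,2,3.$$
Here $\mathcal L_0=\mathcal L_3$. Let $\mathcal H(\zeta)$ be the $6\times6$ matrix of this system. Hill's formula [BolTr] states that
$$\chi(\zeta+\zeta^{-1})=\det\mathcal H(\zeta)\prod_{j=1}^3\det\frac{\partial q^+}{\partial p}(B_j).\tag{5.7}$$
(After multiplication by $\zeta^2$, both sides are monic quartics which vanish at the eigenvalues of $M$.) The product in (5.7) tends to $D^2$, where
$$D=\prod_j\lambda^{-1}\sinh\lambda T_j.$$

List the $X_j$ first and the $x_j$ second. Then
$$\mathcal H(\zeta)=\begin{pmatrix}\mathcal C(\zeta)&a\mathcal V(\zeta)\\a\mathcal V(1/\zeta)^T&\mathcal R(\zeta)+P\end{pmatrix},\qquad P=\operatorname{diag}(P_1,P_2,P_3).$$
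The matrix $\mathcal V$ has a limit, given by (5.6). The blocks $\mathcal C$ and $\mathcal R$ are cyclic tridiagonal, with $\zeta^{\pm1}$ appearing only in the corners. Both tend to the matrix $Z(\zeta)$ of the form $\int(u'^2+\lambda^2u^2)$. We have
$$Z(1/\zeta)=Z(\zeta)^T,\qquad\det Z(\zeta)=(s_0-s)/D.$$
Expanding the $3\times3$ determinant in the same way gives
$$\det(\mathcal R(\zeta)+P)=(\ell_0-s)/D_a,\qquad D_a\to D.\tag{5.8}$$

Equation (5.8) defines a holomorphic function $\ell_0$ of $\xi_2$. By (5.5),
$$a^3\ell_0\longrightarrow D\,(b/\sigma)^3F'(\xi_1)F'(\xi_2)F'(\xi_3).$$
This limit has a simple zero at $\xi_2=\xi_*$. So for small $a$ the function $a^3\ell_0$ is a holomorphic coordinate near $\xi_*$, and its image contains a fixed disc about $0$. We may therefore use $\ell_0$ as the parameter. From now on it ranges over a bounded set. This forces $\xi_2\to\xi_*$, and by (4.5),
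$$a^2P_1P_3\longrightarrow\Gamma:=(b_*/\sigma_*)^2F'(\xi_1)F'(\xi_3)<0.\tag{5.9}$$

**Step 4: the limit polynomial.** Eliminate $x_1$ and $x_3$ from $\mathcal H$ by taking a Schur complement. The $2\times2$ block of these variables has determinant $\Pi=P_1P_3(1+O(a))$, and its inverse is $O(a)$. We obtain
$$\det\mathcal H=\Pi\,\det\begin{pmatrix}Z+o(1)&-a(\mathbf v+o(1))\\-a(\mathbf v+o(1))^T&\Pi^{-1}\det(\mathcal R+P)\end{pmatrix}.\tag{5.10}$$
The lower right entry is exact.

The vector $-\mathbf v$ is the limit of the middle column of $\mathcal V$. To describe it, put $T=2\pi$ and
$$\psi(\tau)=\frac{\sinh\lambda(T-|\tau|)}{\sinh\lambda T},\qquad|\tau|\le T.$$
This is the function with values $(0,1,0)$ at the three hits. Then
$$\mathbf v\cdot(X_1,X_2,X_3)=\mathcal M_1(X,\psi)+\mathcal M_2(X,\psi)=:\mathcal M(X),$$
with the $g_j$ replaced by their limits. In particular $\mathbf v$ does not depend on $\zeta$ or $\beta$. From (5.7)–(5.10),
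$$\chi(s)=(s-s_0)(s-\ell_0)-\Gamma D^2\,\mathbf v^T\operatorname{adj}Z(\zeta)\,\mathbf v+o(1).$$
The term containing $\mathbf v$ involves only the powers $\zeta^{-1},1,\zeta$, and is unchanged by $\zeta\mapsto1/\zeta$. So it is affine in $s$, and
$$\chi(s)=(s-s_0)(s-\ell_0+\kappa')+\kappa+o(1)\tag{5.11}$$
for real constants $\kappa,\kappa'$.

To find $\kappa$, set $\zeta=e^{5\pi\lambda}$, so that $s=s_0$. The matrix $Z$ then has the right null vector $(e^{\lambda\tau_j})$ and the left null vector $(e^{-\lambda\tau_j})$. Its $(1,1)$ cofactor $C$ is positive, being the determinant of the positive definite form $\int(u'^2+\lambda^2u^2)$ restricted to $u(\tau_1)=u(\tau_4)=0$. Hence
$$(\operatorname{adj}Z)_{ij}=Ce^{\lambda(\tau_i-\tau_j)}.$$
The functions $\eta$ and $\psi$ are even, so $\mathcal M(e^{\pm\lambda\tau})=\mathcal M(\cosh\lambda\tau)$. Therefore
$$\kappa=-\Gamma D^2C\,\mathcal M(\cosh\lambda\tau)^2.\tag{5.12}$$

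**Step 5: the coupling does not vanish.** Take $X=\cosh\lambda\tau$. The integral over $[-T,T]$ in $\mathcal M(X)$ is twice the integral over $[0,T]$. With respect to reflection about $T/2$:

- $\eta$ and $X\psi'$ are even, and $\eta'$ is odd;
- $X\psi$ equals $\frac12$ plus an odd function;
- $-X'\psi'$ equals $\frac12\lambda^2$ plus an odd function.

Integrating $\eta''=\lambda^2\eta-2$ gives $\lambda^2\int_0^T\eta=2T-k_2$. Also $g_2\to(1-\alpha)k_2$, because $F'(\xi_*)=0$, and $g_1$ does not contribute, because $\psi(\tau_1)=0$. So
$$\mathcal M(\cosh\lambda\tau)=(\alpha+3)(2T-k_2)-\alpha T+\lambda^2T+(\alpha-1)k_2=(2\alpha+4)T-4k_2.$$
Since $k_2=\frac4\lambda\tanh(\lambda T/2)<2T$, we conclude that
$$\mathcal M(\cosh\lambda\tau)>2(\alpha-2)T>0.\tag{5.13}$$

By (5.9), (5.12) and (5.13), $\kappa$ is $\sigma_*^{-2}$ times a positive constant which depends only on $\alpha$. Since $\sigma_*=(\beta/b_*)^{1/\alpha}$, we can choose $\beta$ so that $\kappa=s_0^2$. Put $\ell=\kappa'-\ell_0-s_0$. Then (5.11) becomes (4.6). QED

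**Remark.** The coupling $(2\alpha+4)T-4k_2$ tends to zero as $\alpha\downarrow2$. This agrees with the Lagrange–Jacobi identity, which at $\alpha=2$ decouples the size of the triangle from its shape.

### 5.4. Proof of Lemma 4.

We integrate (3.6) over one period. Newtonian time and $\tau$ advance at rates whose ratio is $1+O(a)$.

The first component of $\Omega$ is $2a+4x+O(a^2)$. The ratio $x/a$ is bounded, and tends to $\eta$ away from the hits. So the integral of this component is $a(C_1+o(1))$, where
$$C_1=\int(2+4\eta)\,d\tau>0$$
does not depend on $\xi_2$.

For the third component use
$$f=\varepsilon(1-a^2)\,r_1r_2\,r_{12}^{-\alpha-2}+O(\varepsilon).$$
Misses contribute $o(a)$. At the $j$th hit substitute $\tau-\tau_j=ct$, as in Section 5.1. Up to $o(a)$, the contribution is
$$\frac{2\varepsilon c^2}{(2c)^{\alpha+2}}\int_{-\infty}^\infty(1+\xi_j^2+t^2)^{-\alpha/2-1}dt=ab\,(1+\xi_j^2)^{-(\alpha+1)/2}.$$
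Here we used $I_{\alpha+2}=(\alpha-1)I_\alpha/\alpha$. By (4.4) this equals $ak_j/|\xi_j|+o(a)$.

The same estimates give $\int|\Omega|=O(a)$. So the total rotation has rotation vector $\int\Omega+O(a^2)$, and
$$\frac{\theta_3}a\longrightarrow\Big(C_1^2+\Big(\sum_j\frac{k_j}{|\xi_j|}\Big)^2\Big)^{1/2}.$$
Thus $0<\theta_3=O(a)$, and $\theta_3$ is analytic in $\xi_2$.

In the limit, $\xi_1$ and $\xi_3$ are functions of $F(\xi_2)$ by (4.4), so their derivatives vanish at $\xi_2=\xi_*$. The derivative of $k_2/|\xi_2|$ does not vanish. Hence the limit of $\theta_3/a$ is not constant, and neither is $\theta_3$ for small $a$. QED

## 6. Invariant Tori. Proof of Theorem 2.

We will not need a Birkhoff normal form. The dependence of the multipliers on the angular momentum supplies enough nondegeneracy for the following result ([Russ]; see also [Sev]).

**Rüssmann's theorem.** *Let $h$ be real analytic near a closed ball $B\subset\mathbb R^n$, and suppose that $\nabla h(B)$ lies in no hyperplane through the origin. Then every real analytic Hamiltonian which is close enough to $h$, on a fixed complex neighborhood of $B\times\mathbb T^n$, has invariant tori filling a subset of $B\times\mathbb T^n$ of positive measure.*

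Keep $a$ and $\beta$ fixed as in the proof of Theorem 1.

**Lemma 5.** *The functions $1,\theta_1,\theta_2,\theta_3$ are linearly independent on $(\ell_-,\ell_+)$.*

**Proof.** Suppose that $n_1\theta_1+n_2\theta_2+n_3\theta_3$ is constant, with real coefficients $n_j$.

At $\ell_+$ the root $2\cos\theta_2$ crosses $-2$ with nonzero speed, so $d\theta_2/d\ell$ is unbounded. The angles $\theta_1$ and $\theta_3$ are analytic there. Hence $n_2=0$.

At $\ell_-$ the discriminant has a simple zero, so $d\theta_1/d\ell$ is unbounded, while $\theta_3$ is analytic. Hence $n_1=0$.

Finally $n_3=0$, because by Lemma 4 the angle $\theta_3$ is not constant on any interval. QED

**Proof of Theorem 2.** For $\ell_-<\ell<\ell_+$ the number $1$ is not an eigenvalue of $M$. So the periodic solution is locally unique and is an analytic function of $c$. Thus $c$ can replace $\ell$ as the parameter.

By Lemma 5 and analyticity, the Wronskian of the three functions $\partial\theta_j/\partial c$ is nonzero at some value $c_0$. The fixed point of (4.8) and its eigenvalues are analytic in all the parameters. So the Wronskian remains nonzero for $(H,c,\rho)$ near $(E,c_0,0)$ and for all nearby masses. These masses form our open set. For each of them take one of these orbits with $\rho>0$, and let $\mathcal N$ be a compact collision-free neighborhood of it in the space of positive definite Gram matrices.

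Fix $H$ and $\rho>0$ near their values on that orbit, and let $c$ vary. We have an analytic one-parameter family of Hamiltonian systems with four degrees of freedom, each with an elliptic periodic orbit. Apply isoenergetic reduction and Floquet's theorem, both of which are analytic in the parameter. Near the orbit, the flow on the energy level becomes, after a time change, the flow of a $2\pi$-periodic analytic Hamiltonian
$$\sum_{j=1}^3\varpi_j(c)\,\frac{\mathsf q_j^2+\mathsf p_j^2}2+O\big(|(\mathsf q,\mathsf p)|^3\big),\qquad2\pi\varpi_j\equiv\pm\theta_j\pmod{2\pi}.$$

Pass to action-angle variables, with $(\mathsf q_j^2+\mathsf p_j^2)/2=\epsilon^2J_j$. Here $\epsilon$ is a new small parameter, and $J$ ranges over a fixed ball inside the positive octant. The rescaled Hamiltonian is $\varpi(c)\cdot J+O(\epsilon)$ on a fixed complex domain. Add an action $J_0$ conjugate to the time. Regard $c$ as one more action, conjugate to an angle on which nothing depends. The result is an autonomous $O(\epsilon)$ perturbation of
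$$h(J_0,J,c)=J_0+\varpi(c)\cdot J,\qquad\nabla h=\big(1,\ \varpi(c),\ \varpi'(c)\cdot J\big).$$

Consider a linear relation among the components of $\nabla h$. Varying $J$ shows that its last coefficient is zero. The Wronskian condition then shows that the others are zero. So Rüssmann's theorem applies when $\epsilon$ is small.

Now forget $J_0$ and the extra angle. We find that, for our fixed $H$ and $\rho$, the points $(c,\nu,w)$ of the section whose orbits stay in $\mathcal N$ for all time have positive measure. The set of all Gram matrices whose orbits stay in $\mathcal N$ is closed. Apply Fubini's theorem in $H$, $\rho$ and the flow direction. It shows that this set has positive ten-dimensional measure.

Finally let $d\ge4$. The map which sends a linearly independent quadruple $(z_1,z_2,\dot z_1,\dot z_2)$ in $\mathbb R^d$ to its Gram matrix is a submersion onto the positive definite matrices. It carries solutions to solutions of the reduced problem. The preimage of a set of positive measure under such a map has positive measure. The position and velocity of the center of mass are arbitrary. QED
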